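\documentclass[letterpaper,12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{conj}[theorem]{Conjecture}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{notation}[theorem]{Notation}
\newcommand{\ZZ}{\mathbb{Z}}

\title{Settling the Campos--de Mello conjecture on the\\ total chromatic number of powers of cycles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{center}
{\bf Abstract}
\end{center}

In this paper, we determine the total chromatic number of $C_n^k$, the $k$th power of the cycle on $n$ vertices. For $2\leqslant k<\lfloor n/2\rfloor$, Campos and de Mello conjectured in 2007 that this number is $2k+2$ if $n$ is odd and $n<3(k+1)$, and is $2k+1$ otherwise. The conjecture was known for $k\leqslant 4$. We prove it for all $k\geqslant 5$, which settles it in full.

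\section{Introduction}

In this paper, we solve the total colouring problem for powers of cycles. A \textit{total colouring} of a graph $G$ assigns colours to its vertices and edges so that adjacent or incident objects receive different colours. The least possible number of colours is the \textit{total chromatic number} $\chi''(G)$. Clearly $\chi''(G)\geqslant\Delta(G)+1$, and $G$ is said to be of \textit{Type 1} if equality holds. The Total Colouring Conjecture of Behzad \cite{Beh} and Vizing \cite{Viz} asserts that $\chi''(G)\leqslant \Delta(G)+2$; see \cite{Survey} for a survey.

The graph $C_n^k$ has vertex set $\ZZ_n$, and two vertices are adjacent if their cyclic distance is at most $k$. It is a cycle if $k=1$ and is complete if $k\geqslant\lfloor n/2\rfloor$. The remaining graphs are the subject of Conjecture \ref{conj} below.

\begin{conj}\cite{CM07}\label{conj}
If $2\leqslant k<\lfloor n/2\rfloor$, then
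\[
\chi''(C_n^k)=\begin{cases}2k+2&\text{if $n$ is odd and $n<3(k+1)$,}\\ 2k+1&\text{otherwise.}\end{cases}
\]
\end{conj}

The following progress has been made. In \cite{CM07}, Campos and de Mello showed that $2k+2$ colours suffice when $n$ is even, and that $C_n^k$ is of Type 1 when $2k+1$ divides $n$. Prajnanaswaroopa et al.\ \cite{PGSFN} showed that $C_n^k$ is of Type 1 when $n$ is even and has an odd divisor between $k+1$ and $2k+1$. Zorzi et al.\ \cite{Zorzi} determined which powers of cycles are conformable, a necessary condition for Type 1 due to Chetwynd and Hilton \cite{CH}. They also proved that, for each even $k$ and for $k\in\{3,5,7\}$, only finitely many graphs $C_n^k$ fail to be of Type 1. Two very recent preprints treat general graphs. One proves the Total Colouring Conjecture for sufficiently large maximum degree \cite{TCC}. The other announces a proof of the Conformability Conjecture \cite{Conf}, which concerns dense graphs and applies to $C_n^k$ only when $n<4k$. We use neither. To our knowledge, Conjecture \ref{conj} has been confirmed for all $n$ for just three values of $k$.

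\begin{theorem}\cite{CM03,Zorzi}\label{thm:small}
Conjecture \ref{conj} holds for $k\in\{2,3,4\}$.
\end{theorem}

Our main result covers every other value.

\begin{theorem}\label{thm:main}
Let $k\geqslant5$ and $n\geqslant 2k+2$. Then $\chi''(C_n^k)=2k+2$ if $n$ is odd and $n<3k+3$, and $\chi''(C_n^k)=2k+1$ otherwise.
\end{theorem}

Together, Theorems \ref{thm:small} and \ref{thm:main} give the following.

\begin{theorem}
Conjecture \ref{conj} is true. In particular, every power of a cycle satisfies the Total Colouring Conjecture.
\end{theorem}

Our proof groups consecutive vertices into pairs, so that $C_n^k$ becomes very nearly a wreath product of a smaller circulant with $K_2$. Some colour classes are built by concatenating blocks, and the others are found in the quotient multigraph. Doubling vertices is a standard tool in cycle decompositions (see H\"aggkvist \cite{Hag}), and passing to and from the quotient is a form of Hilton's amalgamation method \cite{Hil}. Our blocks generalize the colour classes of the cyclic Latin square colouring used, for instance, in \cite{PGSFN}.

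The paper is organized as follows. Section 2 contains definitions, and Section 3 reduces the problem to the construction of certain colour classes and paths. In Section 4, we treat all even $n$ and most odd $n$. The odd orders closest to $3k+3$, and three sporadic graphs, are treated in Section 5. We assemble these results in Section 6.

\section{Preliminaries}

We write $[x,y]$ for the set of integers from $x$ to $y$.

\begin{notation}
From now on, $k\geqslant5$, $n\geqslant 2k+2$, and $G=C_n^k$. Let
\[
q=2k+1,\qquad j=\lfloor k/2\rfloor,\qquad m=\lfloor n/2\rfloor.
\]
Let $a$ be the odd member and $b$ the even member of $\{k,k+1\}$. Thus $a=2j+1$, $b\geqslant6$, and $a+b=q$.
\end{notation}

For $1\leqslant d\leqslant k$, the edge $\{x,x+d\}$ has \textit{length} $d$ and \textit{midpoint} $x+d/2$ (modulo $n$). To each vertex $x$ we attach a \textit{half-edge} $h_x$, which has a single end, at $x$, and has midpoint $x$. Edges and half-edges are called \textit{elements}. Every vertex lies on $q$ elements.

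\begin{definition}
A \textit{1-factor} is a set of elements with exactly one end at each vertex. A \textit{1-factorization} is a partition of the elements into $q$ 1-factors. It is \textit{proper} if half-edges at adjacent vertices always lie in different 1-factors.
\end{definition}

Giving $x$ the colour of $h_x$, we see that $G$ is of Type 1 if and only if it has a proper 1-factorization.

\begin{definition}
The \textit{pairs} are the sets $A_i=\{2i-1,2i\}$ for $i\in[1,m]$; subscripts of pairs are read modulo $m$. If $n$ is odd, the remaining vertex $0$ is denoted $v$. The \textit{nodes} are the pairs and, if $n$ is odd, the vertex $v$. A \textit{weak factor} is a set of elements with exactly two ends in each pair and, if $n$ is odd, exactly one end at $v$.
\end{definition}

Every 1-factor is a weak factor. The parity of a paired vertex is that of its label in $[1,2m]$. When we speak of paths or connectivity in a set of edges, we regard that set as a multigraph on the nodes, and a vertex stands for its node.

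\begin{definition}
Suppose that $q-\sigma$ pairwise disjoint weak factors have been chosen. An element is \textit{free} if it lies in none of them, and a vertex is \textit{free} if its half-edge is. Let $R$ be the multigraph of free edges. For $n$ odd, a set $S$ of free vertices is \textit{linked} if $|S|=\sigma$ and $R$ contains edge-disjoint paths, one from each member of $S$ to $v$. For $n$ even, the only linked set is $\emptyset$.
\end{definition}

Note that the free elements have $2\sigma$ ends in each pair and $\sigma$ ends at $v$. Paths of length zero are allowed throughout.

\section{From weak factors to 1-factorizations}

We first show that weak factors can be turned into 1-factors while barely moving the half-edges. Given a set $X$ of elements and a pair $\{x,x'\}$, call an element at $x$ \textit{unmated} if it is not in $X\cup\{xx'\}$ and is not an edge $xy$ for which $x'y$ is an edge outside $X$.

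\begin{lemma}\label{lem:detach}
Let $F_1,\ldots,F_q$ be a partition of the elements into weak factors.
\begin{itemize}
\item[(a)] There is a 1-factorization $F_1',\ldots,F_q'$ such that, for each $i$, the sets $F_i$ and $F_i'$ have the same number of half-edges in each node.
\item[(b)] Suppose that $X$ is a set of elements such that every paired vertex lies on exactly one unmated element, and each $F_i\cap X$ has equally many ends at the two vertices of every pair. Then we may require that $F_i$ and $F_i'$ contain the same half-edges.
\end{itemize}
\end{lemma}

\begin{proof}
Give colour $i$ to the elements of $F_i$, and in (a) let $X=\emptyset$. We treat the pairs one at a time. Consider a pair $\{x,x'\}$ with $x'=x+1$. The elements outside $X\cup\{xx'\}$ that meet this pair fall into couples, each with one member at $x$ and one at $x'$. The \textit{ordinary} couples are those of the form $\{xy,x'y\}$ and, in (a), the couple $\{h_x,h_{x'}\}$. There is exactly one other couple, which we call \textit{special}. In (a) it consists of $\{x-k,x\}$ and $\{x',x'+k\}$, and in (b) it consists of the two unmated elements.

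Form a multigraph on the colours with one edge for each couple, joining the colours of its members. Each colour either has degree 2, or has degree 0 and already occurs once at $x$ and once at $x'$. Orient every cycle of this multigraph cyclically, in such a way that the special couple is directed from its colour at $x$ to its colour at $x'$. In each couple, give the tail colour to the member at $x$ and the head colour to the member at $x'$.

Every colour now occurs once at $x$ and once at $x'$. We have only exchanged colours within ordinary couples, so the multiset of colours at every other vertex is unchanged, as are the colours on $X$. Once all pairs have been treated, we have the required 1-factorization.
\end{proof}

Next, we complete a partial collection of weak factors.

\begin{lemma}\label{lem:complete}
Suppose that $q-\sigma$ disjoint weak factors have been chosen, and let $S$ be linked. Let $z_0,y_1,z_1,\ldots,y_r,z_r$ be a possibly empty list of distinct free vertices outside $S$, where $\sigma\geqslant 2$ if the list is not empty. Suppose that $R$ contains paths $P_i$ from $y_i$ to $z_i$ that are edge-disjoint from each other and from the paths linking $S$ to $v$. Then the free elements can be partitioned into $\sigma$ weak factors, each of which has at most one half-edge in $S$ and at most one in each set $\{z_{i-1},y_i\}$.
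\end{lemma}

\begin{proof}
Extend the given paths by the half-edges at the members of $S$ and at $y_1,z_1,\ldots,y_r,z_r$. Direct the extended paths from $S$ towards $v$; they use all free elements at $v$. The free elements on no extended path have an even number of ends in each pair. Attach the half-edges among them to one auxiliary vertex, and take an Eulerian orientation. This directs $h_{z_0}$ either into or out of its node. For $i=1,\ldots,r$ in turn, direct the extended path $P_i$ so that $h_{z_{i-1}}$ and $h_{y_i}$ both point in or both point out. Every pair now has in-degree and out-degree $\sigma$, while $v$ has in-degree $\sigma$ and out-degree $0$.

Split each node into two vertices, one carrying its outgoing ends and one its incoming ends. Give each half-edge a new second end. Use one common new vertex for $S$, one for each set $\{z_{i-1},y_i\}$, and separate new vertices for all other half-edges. Every vertex is now a source or a sink, so we have a bipartite multigraph of maximum degree $\sigma$. By K\"onig's theorem, it decomposes into $\sigma$ matchings. These are the required weak factors.
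\end{proof}

The last two lemmas of this section supply the paths. For a vertex $s$ and $0\leqslant\rho\leqslant j$, let $Z(s,\rho)$ consist of the node of $s$ and the edges $\{s-i,s+i\}$ for $i\in[1,\rho]$. These edges have even length and midpoint $s$.

\begin{lemma}\label{lem:zigzag}
If $v\notin[s-\rho+1,s+\rho-1]$, then $Z(s,\rho)$ is connected and contains every node that meets $[s-\rho,s+\rho]$.
\end{lemma}

\begin{proof}
We use induction on $\rho$. For $\rho\geqslant1$, the interval $[s-\rho+1,s+\rho-1]$ has odd size and avoids $v$, so one of its vertices is paired with $s-\rho$ or $s+\rho$. Hence the edge $\{s-\rho,s+\rho\}$ meets $Z(s,\rho-1)$.
\end{proof}

\begin{lemma}\label{lem:cut}
Let $n$ be odd, and let $S$ be a set of $\sigma$ free vertices that contains $v$ if $v$ is free. Let $Y$ and $Z_s$, for $s\in S$, be edge-disjoint subgraphs of $R$, where $Z_s$ is connected and contains $s$. Let $s_1,s_2,\ldots$ be the vertices $s\in S$ with $v\notin Z_s$. Suppose that, for each $i$, the graph $Y$ has $i$ edge-disjoint paths to $Z_{s_i}$ from any pair outside $Z_{s_i}$. Then $S$ is linked. If $S$ contains all free vertices, then $i-1$ such paths suffice.
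\end{lemma}

\begin{proof}
For a set $W$ of pairs, let $e(W)$ count the edges of $R$ leaving $W$, and let $s(W)$ count the members of $S$ in $W$. By Menger's theorem, we need $e(W)\geqslant s(W)$. Equality holds if $W$ contains all pairs, so assume that it does not. Each $s\in S$ in $W$ for which $Z_s$ is not contained in $W$ contributes an edge to $e(W)$. If there are other members of $S$ in $W$, let $i$ be the largest index such that $Z_{s_i}$ is contained in $W$. There are at most $i$ of these members, and $Y$ contributes at least $i$ edges. This proves the first claim.

With $i-1$ paths, we obtain $e(W)\geqslant s(W)-1$. If $S$ contains all free vertices, then counting free ends in $W$ gives $e(W)\equiv s(W)\pmod 2$, and the second claim follows.
\end{proof}

\section{Colouring $C_n^k$ with translates of a pattern}

We now describe the colour classes that will be chosen explicitly.

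\begin{definition}
Let $\ell_1,\ldots,\ell_t\in[1,k+1]$ have sum $n$, and cut $\ZZ_n$ into consecutive intervals of these sizes, called \textit{blocks}. The \textit{pattern} $(\ell_1,\ldots,\ell_t)$ is the 1-factor $F$ that joins each vertex to its mirror image in its block, and has a half-edge at the centre of each odd block. It is \textit{$\tau$-spaced} if the centres of any two blocks of the same parity are at least $\tau$ apart.
\end{definition}

Odd blocks contain only edges of even length, and even blocks contain only edges of odd length. Comparing midpoints, we see that the translates $F,F+1,\ldots,F+\tau-1$ of a $\tau$-spaced pattern are pairwise disjoint. We refer to them as \textit{the translates}.

\begin{notation}\label{not:pattern}
Let $w\in[5,a]$ be odd, and let $\gamma,g_1,\ldots,g_p\in[w+1,w+b]$ with $\gamma$ odd. Begin with $(w,\gamma-w)$ if $n$ is odd, and with the empty list if $n$ is even. For $g=g_1,\ldots,g_p$ in turn, append
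\[
\begin{array}{ll}
(w,\ g-w,\ w,\ g-w)&\text{if $g$ is odd,}\\
(w,\ g-w+1,\ w-2,\ g-w+1)&\text{if $g$ is even.}
\end{array}
\]
When these sizes sum to $n$, we denote the resulting pattern by $\Pi$.
\end{notation}

The distances between consecutive half-edges of $\Pi$, called its \textit{gaps}, are $\gamma$ (if $n$ is odd) and $g_1,g_1,\ldots,g_p,g_p$. Let $\tau$ be at most every odd gap and less than every even gap. Each even block has size at least $\tau-w$, and the even blocks on either side of a block of size $w-2$ have centres $g-1\geqslant\tau$ apart. Hence $\Pi$ is $\tau$-spaced.

A gap $g$ starting at $c$ has \textit{zone} $[c+\tau,c+g-1]$. The zones consist of the vertices whose half-edges lie in no translate. If $s$ lies in a zone, then no translate uses an edge of $Z(s,j)$. When $n$ is odd, we rotate $\Pi$ so that $v$ is a middle vertex of the zone of $\gamma$. If that zone is empty, we take $v=c+\tau-1$, where $c$ is the start of the gap $\gamma$.

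\begin{lemma}\label{lem:slack}
Suppose that $w=a$ and $g_i\geqslant b+2$ for all $i$.
\begin{itemize}
\item[(a)] No edge of $G$ joins the nodes of two half-edges of the same translate.
\item[(b)] If $\tau\geqslant b+1$, then no edge of $G$ joins the nodes of two vertices in different zones.
\end{itemize}
\end{lemma}

\begin{proof}
(a) Move two consecutive half-edges within their nodes. The gap between them shrinks by at most 2. It shrinks by 2 only if the first is at an odd paired vertex and the second at an even one. A gap $g_i$ never has $v$ in its interior, so it can shrink by 2 only if it is odd, and then $g_i\geqslant b+3$. The gap $\gamma$ is odd and has $v$ in its interior or at an end, so it shrinks by at most 1. Thus all gaps remain at least $\min\{b+1,a+1\}>k$.

(b) Each of the two arcs between the zones contains $b+1$ consecutive vertices other than $v$, and hence contains $b/2$ whole pairs.
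\end{proof}

For the rest of this section, let
\[
M=\begin{cases}n/2&\text{if $n$ is even,}\\ (n-q)/2&\text{if $n$ is odd,}\end{cases}\qquad\text{and}\qquad p=\lceil M/q\rceil .
\]

\begin{prop}\label{prop:generic}
If $n$ is even or $M\geqslant p(b+2)$, then $G$ is of Type 1. If $n$ is even and $2k+4\leqslant n\leqslant 2q$, we may also require that vertices of the same colour be at least $k+2$ apart.
\end{prop}

\begin{proof}
Write $M=g_1+\cdots+g_p$ with $g_1\geqslant\cdots\geqslant g_p\geqslant g_1-1$. Then $k+1\leqslant g_i\leqslant q$ for all $i$, since $(p-1)q+1\geqslant p(k+1)$ for $p\geqslant2$. Let $\tau$ be the largest odd integer not exceeding $g_p$. Thus $\tau\geqslant k$, and each $g_i$ is $\tau$, $\tau+1$, or $\tau+2$. We choose 1-factors as follows.

\medskip\noindent{\bf Case 1:} $n$ is even and $g_1\leqslant 2b-3$. Choose the $\tau$ translates of $\Pi$ with $w=b-1$. Their edges have length at most $b-2$. Let $X$ be the set of edges that join $A_i$ to $A_{i+b/2}$ for some $i$; these have length at least $b-1$. If $k$ is odd, then $X$ is the 1-factor with edges $\{2i,2i+k\}$, and we choose it too. If $k$ is even, then $X$ consists of all edges of length $k$ and the edges $\{2i,2i+k-1\}$. This is a disjoint union of prisms, so it splits into three 1-factors, and we choose these too.

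\medskip\noindent{\bf Case 2:} $n$ is odd or $g_1\geqslant 2b-2$. Then $g_p\geqslant b+2$ and $\tau\geqslant b+1$. Choose the $\tau$ translates of $\Pi$ with $w=a$ and $\gamma=q$.

\medskip
We verify the hypotheses of Lemma \ref{lem:complete} in both cases at once. If $n$ is odd, let $S$ be the zone of $\gamma$. It has $\sigma=q-\tau\leqslant 2j$ vertices, so the graphs $Z(s,|s-v|)$ for $s\in S$ show that it is linked.

Let $g=\tau+2$, and suppose that $r\geqslant1$ of the gaps $g_1,g_1,\ldots,g_p,g_p$ equal $g$. Then $\sigma\geqslant2$. These gaps are consecutive and are followed by a gap $\tau+1$. Their zones are $\{s_i,s_i+1\}$, where $s_i=s_1+(i-1)g$, and the next zone is $\{s_r+g\}$. Put $\rho=(w-1)/2$. Let $y_i$ be the vertex of $\{s_i,s_i+1\}$ for which $y_i+\rho$ is odd, let $z_{i-1}$ be the other vertex, and let $z_r=s_r+g$. As $g$ is odd, we have $z_i=y_i+g$ for $i<r$, and $z_r\in\{y_r+g-1,y_r+g\}$. Consider the edge
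\[
f_i=\{y_i+\rho+1,\ y_i+g-\rho-1\}
\]
of odd length $g-w-1$. The even blocks in our $r+1$ gaps all have size $g-w$, and their centres are $g$ apart. The midpoint of $f_i$ lies $\tau$ or $\tau+1$ beyond the $i$th of these centres, so $f_i$ lies in no translate. The ends of $f_i$ are paired with $y_i+\rho$ and $y_i+g-\rho$. By Lemma \ref{lem:zigzag}, the graph $Z(y_i,\rho)\cup\{f_i\}\cup Z(z_i,\rho)$ contains a path $P_i$ from $y_i$ to $z_i$. In Case 1, its edges are too short to lie in $X$. All our paths therefore lie in $R$, and their midpoints show that they are edge-disjoint.

Lemma \ref{lem:complete} now partitions the free elements into weak factors, each with at most one half-edge in each zone. In Case 1, the only unmated element at each vertex is its half-edge, so Lemma \ref{lem:detach}(b) applies. The resulting 1-factorization is proper, because all gaps exceed $k$ and different zones are at least $\tau+1>k$ apart. In Case 2, Lemmas \ref{lem:detach}(a) and \ref{lem:slack} give a proper 1-factorization.

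For the last claim we have $p=1$, so any two half-edges in the same weak factor are $n/2$ apart. In Case 1, they stay $n/2\geqslant k+2$ apart. In Case 2, they stay at least $n/2-2\geqslant 2b-4\geqslant k+2$ apart.
\end{proof}

Now let $n$ be odd and $M<p(b+2)$. Since $M\geqslant(p-1)q+1$ and $b\leqslant k+1$, we have $p(k-2)<2k$. It follows that
\begin{equation}\label{eq:list}
p=1,\qquad\text{or}\qquad p=2\ \text{ and }\ 2k+2\leqslant M\leqslant 2b+3,\qquad\text{or}\qquad (p,k,M)=(3,5,23).
\end{equation}
We handle most of these orders by shortening the gap that contains $v$.

\begin{prop}\label{prop:spread}
Let $n$ be odd and $M<p(b+2)$. If $n-2p(b+2)\geqslant a+2$, then $G$ is of Type 1.
\end{prop}

\begin{proof}
We use $\Pi$ with $w=a$, $g_1=\cdots=g_p=b+2$, and $\gamma=n-2p(b+2)<q$. It is $(b+1)$-spaced. Its largest even block has size $f=\max\{\gamma-a,\,b-a+3\}$. Let $Y$ consist of all edges whose length is odd and greater than $f$. There are $(b-f)/2$ such lengths, and no translate uses them.

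Let $B$ be an interval of $a$ vertices, let $\{x,x+1\}$ be a pair disjoint from $B$, and let $d$ be one of these lengths. From each of $x$ and $x+1$, walk forwards and backwards in steps of $d$ until $B$ is reached. These four walks are edge-disjoint. Hence
\begin{equation}\label{eq:four}
\text{$Y$ has $2(b-f)$ edge-disjoint paths to $Z(s,j)$ from any pair outside $Z(s,j)$.}
\end{equation}

\medskip\noindent{\bf Case 1:} $k$ is even or $n\neq 6k+7$. Choose $\tau=\lfloor M/p\rfloor$ translates, and note that $j<\tau\leqslant b+1$. There are $\sigma+2(M-p\tau)$ free vertices, where $\sigma=q-\tau$. The zone of $\gamma$ has $\gamma-\tau\leqslant a$ vertices. Indeed, $\gamma-\tau=q+\tau-2b-4$ if $p=1$, while $\tau\geqslant k+1$ if $p\geqslant 2$.

Let $S$ consist of this zone and any $q-\gamma$ other free vertices. Take $Z_s=Z(s,|s-v|)$ for $s$ in this zone, and $Z_s=Z(s,j)$ for the other members of $S$. Either $f=\gamma-a$, or $f=4$ and $\gamma-a=2$. In both cases $2(b-f)\geqslant b-(\gamma-a)=q-\gamma$. By (\ref{eq:four}) and Lemma \ref{lem:cut}, the set $S$ is linked.

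Apply Lemmas \ref{lem:complete} and \ref{lem:detach}(a). By Lemma \ref{lem:slack}(a), the 1-factors arising from the translates have no half-edges at adjacent vertices. If $p$ divides $M$, then $S$ contains all free vertices, so every other 1-factor has a single half-edge. Otherwise, (\ref{eq:list}) shows that $\tau=b+1$, since we have excluded $M=2k+3$ for odd $k$. All zones except that of $\gamma$ are then single vertices, and Lemma \ref{lem:slack}(b) applies. Thus the 1-factorization is proper.

\medskip\noindent{\bf Case 2:} $k$ is odd and $n=6k+7$. Here $p=2$ and $\gamma=2k-5$, so $k\geqslant7$. Choose $\tau=k+2$ translates. Take one of them in which the third gap of size $k+3$ starts at an odd vertex $s$. This gap ends at $s'=s+k+3$, which is paired with $s+k+4$, and it contains the block $[s+j+1,s+j+4]$. Let $d$ be the odd member of $\{j+3,j+4\}$. In this translate, replace
\[
h_s,\quad h_{s'},\quad \{s+k+4-d,\ s+d\}\qquad\text{by}\qquad \{s,\ s+d\},\quad\{s+k+4-d,\ s+k+4\}.
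\]
The result is a weak factor. The two new edges were free, because the translates use odd lengths greater than 3 only in the even block of the gap $\gamma$, and those edges have other midpoints.

There are now $\sigma=k-1$ free vertices; let $S$ consist of them all. For the $k-7$ vertices in the zone of $\gamma$, and the four vertices in the other zones, take the same subgraphs as in Case 1. For $s_1=s$ and $s_2=s'$, take their nodes alone. Remove the two new edges from $Y$ if they lie in it. Since $f\leqslant k-3$, at least six of the paths in (\ref{eq:four}) survive. Moreover, the edges of lengths $k-2$ and $k$ form a connected 4-regular circulant, which is 4-edge-connected \cite[Lemma 3.3.3]{GR}. Hence $Y$ remains connected, and $S$ is linked by the second part of Lemma \ref{lem:cut}. Lemmas \ref{lem:complete}, \ref{lem:detach}(a), and \ref{lem:slack}(a) complete the proof.
\end{proof}

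\section{Colouring $C_n^k$ for the remaining odd orders}

When $n$ is close to $3k+3$, there is no room for half-edges to move. We therefore choose two or three extra weak factors that allow us to use Lemma \ref{lem:detach}(b).

\begin{prop}\label{prop:tight}
If $n$ is odd and $3k+3\leqslant n\leqslant 3k+6$, then $G$ is of Type 1.
\end{prop}

\begin{proof}
In this proof, the labels of paired vertices are read modulo $2m$. Thus $0$ denotes the vertex $2m$, and $v$ has no label. Lengths, midpoints, patterns, and the graphs $Z(s,\rho)$ are taken in $\ZZ_{2m}$, where Lemma \ref{lem:zigzag} holds without restriction. We say that $\{x,x+d\}$ is \textit{crossing} if $x\in[1-d,0]$. The edges of $G$ are the sets $\{x,x+d\}$ with $1\leqslant d<k$, the non-crossing sets $\{x,x+k\}$, and the sets $\{v,x\}$ with $x\in[1-k,k]$.

We shall choose $\tau=(n-q)/2$ translates of a pattern that has one block of size 1 and is $\tau$-spaced apart from that block. In each translate, we replace the half-edge $h_x$ of that block by the edge $\{v,x\}$, obtaining a 1-factor with three half-edges. Each extra weak factor will have one half-edge. Hence the set $S$ of all free vertices has size $\sigma$. By Lemmas \ref{lem:complete} and \ref{lem:detach}(b), it suffices to check that the half-edges of each translate are at non-adjacent vertices, that a suitable set $X$ exists, and that $S$ is linked.

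\medskip\noindent{\bf Case 1:} $k=2j$ and $n=3k+3+2\varepsilon$, where $\varepsilon\in\{0,1\}$. Then $\tau=j+1+\varepsilon$. Use the pattern
\[
(1,\ k-1,\ 2,\ k-1,\ 2,\ k-1),
\]
with a final block of size 2 if $\varepsilon=1$. Centre its second block at $c=1-2\varepsilon$, except that $c=2$ if $n=21$. The translates join $v$ to $[c-j,c+\varepsilon]$. Translate $i$ has half-edges at $c-k-2\varepsilon+i$, $c+i$, and $c+k+1+i$. These vertices are non-adjacent, since $v$ lies between the first two when $\varepsilon=0$. No translate has a half-edge in $[c-j-\varepsilon+1,c-1]$.

We build three extra weak factors. Let $D_0$ consist of $h_v$ and all edges $\{2i,2i+k-1\}$. Put the edges $\{x,x+k\}$ with $x\in[k+1,2k]$ into $D_1$, and all other edges of length $k$ into $D_2$. So far, $D_1$ is a matching that covers all pairs except $A_{-\varepsilon},\ldots,A_j$, and $D_2$ is a matching that covers all pairs except $A_{1-j},\ldots,A_{-1-\varepsilon}$. Add to each a path through its missing pairs, using the edges $\{2i-1,2i+2\}$. Finally, add $h_{-2\varepsilon}$ and $\{v,k\}$ to $D_1$, and add $h_{-2-2\varepsilon}$ and $\{v,1-k\}$ to $D_2$. If $n=21$, add $h_{-5}$ and $\{v,-2\}$ to $D_2$ instead. These weak factors are disjoint from each other and from the translates.

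Let $X$ be the set of edges that join $A_i$ to $A_{i+j}$ for some $i$. Each $D_i\cap X$ is a matching that covers whole pairs, and the only unmated element at a paired vertex is its half-edge. Thus $X$ is as required in Lemma \ref{lem:detach}(b).

Let $Z_s=Z(s,j-1)$ for $s\in S$; it contains $j$ consecutive pairs. Let $Y$ consist of the two edges of odd length between $A_i$ and $A_{i+\delta}$, for all $i$ and all $\delta\in[2,j-1]$. Walking forwards and backwards in steps of $\delta$ pairs gives $4j-8$ edge-disjoint paths in $Y$ to $Z_s$ from any pair outside it. If $n\neq21$, then $j\geqslant4-\varepsilon$, so $\sigma-1=3j-4-\varepsilon\leqslant 4j-8$. If $n=21$, then $\sigma=6$ and $6\in S$. We take $Z_6$ to be the edge $\{v,5\}$ instead, which leaves five subgraphs avoiding $v$ and four paths. In both cases, $S$ is linked by the second part of Lemma \ref{lem:cut}.

\medskip\noindent{\bf Case 2:} $k=2j+1$ and $n=3k+4+2\varepsilon$, where $\varepsilon\in\{0,1\}$. Then $\tau=j+2+\varepsilon$. Use the pattern
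\[
(k-2,\ 1,\ k,\ 2,\ k,\ 2)\ \text{ if }\varepsilon=0,\qquad (k-2,\ 1,\ 2,\ k,\ 2,\ k,\ 2)\ \text{ if }\varepsilon=1,
\]
with its first block centred at $-j-1$. Translate $i$ has half-edges at $-j-1+i$, $j+2\varepsilon+i$, and $3j+3+2\varepsilon+i$. These vertices are non-adjacent, since $v$ lies between the first two when $\varepsilon=0$. If $\varepsilon=0$, we modify translate $0$ by replacing $\{0,2j\}$ and $\{v,-1\}$ with the unused edges $\{-1,0\}$ and $\{v,2j\}$. Now no translate uses a crossing edge of length $2j$, or an edge of odd length greater than 1.

We choose two extra weak factors:
\[
\begin{aligned}
D_0={}&\bigl\{h_{-2j},\ \{v,k\}\bigr\}\cup\bigl\{\{2i,2i+k\}: i\in[1,m-j-1]\bigr\}\\
&\cup\bigl\{\{2i,2i+k-2\}: i\in[1-j,0]\bigr\};\\
D_1={}&\bigl\{h_v,\ \{2j+1,2j+4\},\ \{-2j-3,-2j\}\bigr\}\cup\bigl\{\{x,x+2j\}:x\in[1-2j,0]\bigr\}\\
&\cup\bigl\{\{2i,2i+3\}:i\in[j+1,m-j-2]\bigr\}.
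\end{aligned}
\]
Let $X$ consist of the 1-factor $D_0$ and the crossing edges of length $2j$. The latter form a matching in $D_1$ that covers whole pairs. Outside $X$, any two pairs are joined by four edges or none. The only unmated element at $-2j$ is $\{v,-2j\}$, and the only one at any other paired vertex is its half-edge. Thus $X$ is as required in Lemma \ref{lem:detach}(b).

The set $S$ is the union of
\[
\begin{aligned}
I_1&=[-2j-1+\varepsilon,\,-j-2]\setminus\{-2j\},\\
I_2&=[1+\varepsilon,\,j-1+2\varepsilon],\\
I_3&=[2j+2+3\varepsilon,\,3j+2+2\varepsilon].
\end{aligned}
\]
The free edges at $v$ lead to $[-2j,-1-\varepsilon]\cup[j+1+\varepsilon,2j-1+\varepsilon]$. We define subgraphs $Z_s$ containing $v$ as follows.
\begin{itemize}
\item For $s\in I_1$, take the edge $\{v,s\}$, or $\{v,-2j\}$ if $s=-2j-1$.
\item Let $\varepsilon=0$. For $s\in[1,j-2]$, take $Z(s,j-1)$ with $\{v,s-j+1\}$. For $s=j-1$, take $Z(s,j-1)$ with $\{v,j+1\}$. For $s=2j+2$, take $Z(s,j)$ with $\{v,j+2\}$. If $j=2$, replace the last two edges at $v$ by $\{v,-1\}$ and $\{v,3\}$, respectively.
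\item Let $\varepsilon=1$. For $s\in[3,j+1]$, take $Z(s,j-1)$ with $\{v,s+j-1\}$. For $s=2$, take the edges $\{-1,2\}$, $\{-3,0\}$, and $\{v,-2\}$.
\end{itemize}
Exactly $j$ vertices of $S$ remain, all in $I_3$. For these, take $Z_s=Z(s,j-1)$, which contains $j$ consecutive members of the list $A_1,\ldots,A_m$. Let $Y$ consist of the free edges $\{2i-1,2i+2\delta\}$ with $\delta\in[2,j]$ and $i\in[1,m-\delta]$. Walking along this list towards $Z_s$ in steps of $\delta$ gives $j-1$ edge-disjoint paths in $Y$ from any pair outside $Z_s$. By the second part of Lemma \ref{lem:cut}, the set $S$ is linked.
\end{proof}

Three more graphs require direct constructions.

\begin{lemma}\label{lem:sporadic}
The graphs $C_{35}^5$, $C_{37}^5$, and $C_{47}^7$ are of Type 1.
\end{lemma}

\begin{proof}
For $C_{35}^5$, take six translates of the pattern $(5,2,5,2,\ldots,5,2)$ whose first block is centred at $1$. In each, the half-edges are 7 apart. Let $B$ be the 1-factor that consists of $h_0$, $\{-1,1\}$, $\{-2,2\}$, $\{3,4\}$, and
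\[
\{x,x+3\}\ \text{ for }x\in\{5,7,9,13,18,24,29\},\qquad \{x,x+5\}\ \text{ for }x\in\{6,14,15,17,23,25,26\}.
\]
Both lists are complete residue systems modulo 7. Hence $B,B+7,\ldots,B+28$ partition the remaining elements, and we have a proper 1-factorization.

For $C_{37}^5$ and $C_{47}^7$, respectively, write the following words around $\ZZ_n$:
\[
\begin{aligned}
&531135\ \ 242114\ \ 3503115\ \ 42024\ \ 5113053\ \ 411242;\\
&6420246\ \ 751103573\ \ 6420246\ \ 75311357\ \ 6420246\ \ 751103573.
\end{aligned}
\]
For each $d\in[1,k]$, the occurrences of $d$ are the ends of an odd number of disjoint edges of length $d$, which we call \textit{marked}. Two equal symbols are otherwise more than $k$ apart. Use one colour on all marked edges and all vertices with symbol $0$.

As $n$ is prime, the edges of length $d$ form a Hamilton cycle, and an even number of them are unmarked. Colour these alternately, in cyclic order, with two new colours. Each vertex with symbol $d$ misses one of the two colours, and we give it that colour. The two ends of a marked edge receive different colours, so we obtain a total colouring with $2k+1$ colours.
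\end{proof}

\section{Proof of the main result}

We now combine Propositions \ref{prop:generic}, \ref{prop:spread}, and \ref{prop:tight} with Lemma \ref{lem:sporadic}.

\medskip\noindent{\bf Theorem \ref{thm:main}.} \textit{Let $k\geqslant5$ and $n\geqslant 2k+2$. Then $\chi''(C_n^k)=2k+2$ if $n$ is odd and $n<3k+3$, and $\chi''(C_n^k)=2k+1$ otherwise.}

\begin{proof}
If $n$ is even, then Proposition \ref{prop:generic} applies. Next, let $n\geqslant 3k+3$ be odd. Propositions \ref{prop:generic} and \ref{prop:spread} show that $G$ is of Type 1 unless (\ref{eq:list}) holds and
\[
n\leqslant 2p(b+2)+a.
\]
If $p=1$, this inequality gives $n\leqslant3k+6$, and Proposition \ref{prop:tight} applies. If $p=2$, it gives $6k+5\leqslant n\leqslant 4b+a+8$. Then $(k,n)$ is $(5,35)$, $(5,37)$, or $(7,47)$, and Lemma \ref{lem:sporadic} applies. If $p=3$, then $k=5$ and $n=57$, and the inequality fails.

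Finally, let $n<3k+3$ be odd. The lower bound is the parity obstruction of \cite{CH,Zorzi}. Every 1-factor has an odd number of half-edges, and $G$ has no three pairwise non-adjacent vertices. In a proper 1-factorization, each 1-factor would therefore have exactly one half-edge, giving $n=q$. This is a contradiction, so $\chi''(G)\geqslant 2k+2$.

For the upper bound, we delete a vertex as in \cite{PGSFN}. Since $2k+4\leqslant n+1\leqslant 2q$, Proposition \ref{prop:generic} gives a total colouring of $C_{n+1}^k$ with $2k+1$ colours in which vertices at distance $k+1$ have different colours. Deleting the vertex $0$ and adding the matching $\{\{-i,k+1-i\}:i\in[1,k]\}$ produces a copy of $C_n^k$. One new colour on this matching completes a total colouring with $2k+2$ colours.
\end{proof}

\end{document}
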